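\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[]{Which school admissions reforms reduce the number of blocking students?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
School admissions reforms have lengthened preference lists and changed the advantage that a student gains by ranking a school highly. Bonkoungou and Nesterov showed that one such reform, allowing longer lists in the Gale-Shapley mechanism, never increases the number of blocking students. We find all reforms with this property in a family that contains the constrained Gale-Shapley, Boston, First-Preference-First and Chinese parallel mechanisms. Three conditions on the parameters of the two mechanisms are necessary and sufficient, and they remain necessary when all schools share one priority order. We also extend the result on longer lists to substitutable and size-monotone priorities, and show that neither assumption can be dropped, even at a single school.
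\end{abstract}

\maketitle

\section{Introduction}

Many cities and countries have changed the rules by which they assign students to schools. Chicago gave up the Boston mechanism for its selective high schools and then let applicants list more schools. England forbade schools to favor the children who had ranked them higher. Chinese provinces moved to parallel mechanisms, which process several choices in each round \citep{pathak2013,chen2017}. These reforms adjust two features of a mechanism: the length of the list, and the way in which the position of a school on the list affects admission to it.

Both features can produce \emph{blocking students}. Such a student misses a school that she prefers although it has a vacant seat or admits someone with lower priority. \citet{bn2025} call one mechanism \emph{more fair by counting} than another if it never has more blocking students and sometimes has fewer. Their main theorem says that the Gale-Shapley mechanism becomes more fair by counting when its ranking constraint is relaxed. They also give an example in which replacing the Boston mechanism by the Gale-Shapley mechanism, with three choices per student, raises the number of blocking students. One positive result and one example leave most pairs of mechanisms undecided.

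Our first goal is to decide them. We study \emph{band mechanisms}, in which each school divides the positions on the list into consecutive bands, favors earlier bands, and uses its priorities within a band. All the mechanisms named above are of this kind. Theorem~\ref{thm:main} gives a necessary and sufficient condition for one constrained band mechanism to be more fair by counting than another. When the condition holds, the improvement holds school by school. When it fails, there is a counterexample in which all schools rank students in the same way, as they do under a single entrance exam. Proposition~\ref{prop:full} covers the unconstrained versions of the named mechanisms.

The characterization yields new comparisons in both directions. With two choices per student, replacing the Boston mechanism or any First-Preference-First mechanism by the Gale-Shapley mechanism is an improvement. With three or more choices it is not, however much the list is lengthened, as long as some constraint remains. Longer lists improve the Boston mechanism, just as they improve the Gale-Shapley mechanism. Yet they can add blocking students under every First-Preference-First mechanism that mixes the two.

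Our second goal is to find what the result on longer lists requires of priorities. Schools that reserve seats for groups of students do not have responsive priorities. Theorem~\ref{thm:choice} shows that the result holds, even with student-specific constraints, if priorities are substitutable and size monotone. It can fail as soon as one school violates either property.

\textbf{Related literature.}
The closest work besides \citet{bn2025} is \citet{ant2026}, who study mechanisms that select a stable matching for the truncated preferences. They show that the school-optimal selection has the fewest blocking students and the student-optimal selection the most. Their Theorem~4 extends the counting result in two ways. The school-optimal selection with longer lists improves on every selection with shorter lists, and every selection with longer lists improves on the student-optimal selection with shorter lists. They assume responsive priorities, and their positive comparisons with the Boston mechanism use other criteria. Theorem~\ref{thm:choice} contains both of their counting inequalities, and Theorem~\ref{thm:main} goes beyond mechanisms that are stable for the truncated preferences.

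Running deferred acceptance on priorities adjusted by classes of preference ranks is not our idea. See \citet{pathak2013}, \citet{chen2017}, \citet{dur2022} and especially \citet{ayoade2023}. \citet{chen2017} compare parallel mechanisms by the sets of problems at which they are stable. \citet{dogan2021} count blocking pairs and students for efficient mechanisms, and \citet{bn2023} count manipulating students. Equilibria of constrained mechanisms are the subject of \citet{haeringer2009}.

Our proofs use the comparative statics of deferred acceptance in the manner of \citet{gs1985} and \citet{crawford1991}. They also build on two observations of \citet{bn2025} about the Gale-Shapley mechanism: matched students do not block, and an unmatched student who does not block will not begin to do so when lists grow. The first observation fails for most band mechanisms, so we count seats band by band.

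Section~\ref{sec:model} sets up the model. Section~\ref{sec:comparison} contains the characterization and its consequences for the reforms. Section~\ref{sec:choice} treats general priorities, and Section~\ref{sec:conclusion} concludes. The proofs are in the Appendix.

\section{Model}\label{sec:model}

We use the school choice model of \citet{balinski1999} and \citet{abdul2003}. Its components are
\begin{itemize}
\item a set $I$ of $n$ students and a set $S$ of $m$ schools, with $n>m\geq 2$,
\item for each student $i$, a strict preference $P_i$ over $S\cup\{\emptyset\}$, where $\emptyset$ means being unmatched,
\item for each school $s$, a strict priority order $\succ_s$ over $I$ and a capacity $q_s\geq1$.
\end{itemize}
We fix $I$ and $S$ and call $(P,\succ,q)$ a \textbf{problem}. It has \textbf{common priorities} if $\succ_s$ is the same for all $s$. School $s$ is \textbf{acceptable} to $i$ if $s\mathrel{P_i}\emptyset$. In that case $r_i(s)$ denotes its \textbf{rank} in $P_i$, the best school having rank $1$. The truncation $P_i^k$ keeps the acceptable schools of rank at most $k$ in their order and makes all others unacceptable. We write $[a,b]$ for the set of integers from $a$ to $b$.

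A \textbf{matching} is a map $\mu:I\to S\cup\{\emptyset\}$ with $|\mu^{-1}(s)|\leq q_s$ for each $s$. All matchings below assign students only to acceptable schools. School $s$ is \textbf{closed} to $i$ at $\mu$ if it is full and each student in $\mu^{-1}(s)$ has higher priority than $i$. Student $i$ \textbf{blocks} $\mu$, or is a \textbf{blocking student}, if she prefers to $\mu(i)$ some school that is not closed to her. Let $b(\mu)$ be the number of blocking students. The matching is \textbf{stable} if $b(\mu)=0$. A \textbf{mechanism} selects a matching for each problem. As in \citet{bn2025}, students report truthfully up to the constraint, and blocking refers to their untruncated preferences and to the original priorities.

\subsection{Mechanisms}

\subsubsection*{Gale-Shapley}
In the deferred acceptance algorithm of \citet{gale1962}, each student first applies to her best acceptable school. At each step, school $s$ holds the best $q_s$ of its new and previously held applicants, or all of them if there are fewer, and rejects the rest. A rejected student applies at the next step to her next acceptable school, if she has one. When applications stop, each school admits the students it holds. Thus an applicant is rejected by $s$ if and only if at least $q_s$ of all the students who ever apply to $s$ come before her in its order. The mechanism $GS^k$ runs this algorithm on $P^k=(P^k_i)_{i\in I}$.

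\subsubsection*{Band mechanisms}
A \textbf{band mechanism} $\varphi$ is specified by a \textbf{constraint} $k\in[1,m]$ and, for each school $s$, a set of \textbf{cuts} $K_s\subseteq[1,k]$ with $k\in K_s$. Cuts $c_1<\dots<c_z=k$ divide the ranks into the \textbf{bands}
\[
[1,c_1],\quad [c_1+1,c_2],\quad\dots,\quad [c_{z-1}+1,c_z].
\]
Let $f_s=\min K_s$ be the end of the first band. Among the students who give $s$ a rank of at most $k$, student $i$ is \textbf{ahead of} $j$ at $s$ if $r_i(s)$ lies in an earlier band than $r_j(s)$, or if both lie in the same band and $i\succ_s j$. The mechanism runs deferred acceptance on $P^k$ with these orders. It is \textbf{constrained} if $k<m$. The mechanism $GS^k$ has $K_s=\{k\}$ for all $s$.

\subsubsection*{First-Preference-First and Boston}
For $F\subseteq S$, the First-Preference-First mechanism $FPF^k_F$ has $K_s=[1,k]$ for $s\in F$ and $K_s=\{k\}$ for $s\notin F$. The case $F=S$ is the Boston mechanism $\beta^k$, and the case $F=\emptyset$ is $GS^k$.

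\subsubsection*{Parallel}
A band mechanism is \textbf{parallel} if all schools have the same set of cuts $K$. These are the mechanisms of \citet{chen2017}, with rounds of arbitrary lengths and with a ranking constraint.\footnote{They are usually described in rounds, with assignments made final after each round. The descriptions agree because the outcome of deferred acceptance does not depend on the order of applications \citep{mcvitie1970}. We may therefore process one band at a time, and a later band never displaces an earlier one.} The Chinese parallel mechanism $Ch^{(e)}$ has cuts at $m$ and at the multiples of $e$ below $m$.

\section{Comparison of Mechanisms}\label{sec:comparison}

\subsection{Fairness by counting}

\begin{definition}[\citealp{bn2025}]
Mechanism $\varphi'$ is \textbf{more fair by counting} than $\varphi$ if $b(\varphi'(P,\succ,q))\leq b(\varphi(P,\succ,q))$ at every problem, with strict inequality at some problem.
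\end{definition}

The following example shows how a reform can pass this test and how it can fail.

\begin{example}\label{ex:one}
There are four schools with one seat each, and $F=\{s_2\}$. The common priority order is $i_1\succ i_2\succ i_3\succ i_4$. The acceptable schools of these students are listed below, and any further students find no school acceptable.
\begin{center}
\begin{tabular}{cccc}
$P_{i_1}$&$P_{i_2}$&$P_{i_3}$&$P_{i_4}$\\\hline
$s_1$&$s_1$&$s_1$&$s_2$\\
&$s_2$&$s_3$&$s_1$\\
&$s_3$&$s_2$&$s_4$
\end{tabular}
\qquad
\begin{tabular}{l|cccc|l}
&$i_1$&$i_2$&$i_3$&$i_4$&blocking\\\hline
$FPF^2_F$&$s_1$&$\emptyset$&$s_3$&$s_2$&$i_2$\\
$GS^2$&$s_1$&$s_2$&$s_3$&$\emptyset$&$i_4$\\
$FPF^3_F$&$s_1$&$s_3$&$\emptyset$&$s_2$&$i_2,\ i_3$
\end{tabular}
\end{center}
Start from $FPF^2_F$. Under $GS^2$, student $i_2$ displaces $i_4$ and stops blocking, so one blocking student is exchanged for another. Under $FPF^3_F$, she displaces $i_3$ but keeps her claim to $s_2$, so one blocking student becomes two.
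\end{example}

From now on, $\varphi$ is the old band mechanism, with parameters $k$, $K_s$ and $f_s$. The new one is $\varphi'$, with parameters $k'$, $K'_s$ and $f'_s$. A band of $\varphi'$ at school $s$ is \textbf{merged} if it contains two ranks $d$ and $d+1$ with $d\in K_s$. This includes the case $d=k$, in which the band joins old ranks to newly allowed ones. Consider three conditions.
\begin{itemize}
\item[(A)] $k\leq k'$, and $K_s\cap[1,k-2]\subseteq K'_s\cap[1,k-1]\subseteq K_s$ for each school $s$.
\item[(B)] If $[p,g]$ is a merged band at $s$, then $f'_u\geq g-1$ for each school $u\neq s$.
\item[(C)] If $k\geq3$ and $f'_u<k$ for some school $u$, then every merged band begins at rank $k$.
\end{itemize}
Condition (A) says that the reform does not shorten the list, adds no cut below $k$, and removes no cut below $k-1$. Under (A), every merged band contains rank $k$. Condition (B) ensures that a student admitted through a merged band has no claim to a school she prefers, which is what went wrong in Example~\ref{ex:one}. Condition (C) prevents the students whom she displaces from creating new priority violations further down their own lists.

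\begin{theorem}\label{thm:main}
Let $n\geq m+2$, and let $\varphi$ and $\varphi'$ be distinct band mechanisms with $k'<m$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi'$ is more fair by counting than $\varphi$;
\item[(ii)] $\varphi'$ has no more blocking students than $\varphi$ at any problem with common priorities;
\item[(iii)] conditions \textup{(A)}, \textup{(B)} and \textup{(C)} hold.
\end{enumerate}
Under these conditions, the following also holds at every problem. Each school admits at least as many students, and at least as many non-blocking students, under $\varphi'$ as under $\varphi$. Each student who is unmatched and non-blocking under $\varphi$ is so under $\varphi'$.
\end{theorem}

The assumption $k'<m$ is the one in Theorem~1 of \citet{bn2025}. It can be removed for all the named mechanisms. The assumption $n\geq m+2$ is needed only to build counterexamples.

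\begin{proposition}\label{prop:full}
Let $\varphi$ and $\varphi'$ be distinct band mechanisms.
\begin{enumerate}
\item[(i)] For any $k'\leq m$ and $n>m$, conditions \textup{(A)--(C)} imply that $\varphi'$ is more fair by counting than $\varphi$. So does $\varphi'=GS^m$.
\item[(ii)] Let $n\geq m+2$, and let $\varphi'\neq GS^m$ be a parallel or First-Preference-First mechanism with $k'=m$. If $\varphi'$ is more fair by counting than $\varphi$, then \textup{(A)--(C)} hold.
\end{enumerate}
\end{proposition}

\subsection{The reforms}

In this subsection $n\geq m+2$. For parallel mechanisms the conditions take a simple form.

\begin{corollary}\label{cor:parallel}
Let $\varphi$ and $\varphi'$ be parallel mechanisms with sets of cuts $K\neq K'$. Then $\varphi'$ is more fair by counting than $\varphi$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $K$ is an initial segment of $K'$;
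\item[(ii)] $K=\{a\}$ or $K=\{a,a+1\}$ for some $a<\min K'$;
\item[(iii)] $K'=\{m\}$.
\end{enumerate}
\end{corollary}

So a parallel mechanism can always be improved by appending rounds or by adopting the unconstrained Gale-Shapley mechanism. Otherwise the only improvement is to lengthen its first round, and this works only if at most one choice followed that round. The theorem of \citet{bn2025} is the case $K=\{a\}$, $|K'|=1$.

\begin{corollary}\label{cor:reforms}
Let $F\neq\emptyset$, $1\leq\ell\leq h$ and $2\leq h<m$.
\begin{enumerate}
\item[(i)] $GS^h$ is more fair by counting than $FPF^\ell_F$ if and only if $\ell\leq2$. In particular, this applies to $\beta^\ell$.
\item[(ii)] For $\ell<h$, $FPF^h_F$ is more fair by counting than $FPF^\ell_F$ if and only if $F=S$ or $h=2$.
\item[(iii)] For $\ell\geq3$, a constrained band mechanism is more fair by counting than $\beta^\ell$ if and only if its constraint exceeds $\ell$ and every school has cuts at $1,\dots,\ell$.
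\item[(iv)] For $e<m$, $Ch^{(e)}$ is more fair by counting than $GS^\ell$ if and only if $\ell\leq e$. It is not more fair by counting than $Ch^{(e')}$ for any $e'<m$.
\end{enumerate}
\end{corollary}

Part (i) shows that the three-choice counterexample of \citet{bn2025} lies exactly at the threshold. Part (iii) shows that beyond this threshold the difficulty is not particular to the Gale-Shapley mechanism. No constrained band mechanism improves on the Boston mechanism without keeping all of its rounds.

\section{Priorities over sets of students}\label{sec:choice}

We now give each school $s$ an arbitrary strict order over sets of students, in place of $\succ_s$ and $q_s$. Let $C_s(A)$ be its best subset of $A$. Every such choice rule is \textbf{consistent}: if $C_s(A)\subseteq B\subseteq A$, then $C_s(B)=C_s(A)$. The rule is \textbf{substitutable} if $i\in B\subseteq A$ and $i\in C_s(A)$ imply $i\in C_s(B)$. It is \textbf{size monotone} if $B\subseteq A$ implies $|C_s(B)|\leq|C_s(A)|$ \citep{alkan2003,hatfield2005}. The priorities of Section~\ref{sec:model}, which we call responsive, have both properties. So do the rules with reserved seats in \citet{echenique2015}.

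A matching must now satisfy $C_s(\mu^{-1}(s))=\mu^{-1}(s)$ for each $s$. Student $i$ \textbf{blocks} $\mu$ if there are a school $s$ and a set $N\ni i$ of students, all of whom prefer $s$ to their assignments, such that $N\subseteq C_s(\mu^{-1}(s)\cup N)$. Under substitutability one can take $N=\{i\}$, and for responsive priorities this is the earlier definition. In deferred acceptance, school $s$ holds its choice from its new and previously held applicants.

For a vector $\kappa=(\kappa_i)_{i\in I}$ of positive constraints, let $P^\kappa=(P_i^{\kappa_i})_{i\in I}$. Call a matching \textbf{$\kappa$-stable} if it is stable for $P^\kappa$. Under substitutability, both student-proposing and school-proposing deferred acceptance on $P^\kappa$ yield $\kappa$-stable matchings \citep[Chapter~6]{roth1990}. Let $|\mu|$ be the number of matched students.

\begin{theorem}\label{thm:choice}
\textup{(i)} Let all choice rules be substitutable and size monotone, and let $\lambda_i\leq\kappa_i$ for each $i$. Let $\nu$ be $\lambda$-stable and $\mu$ be $\kappa$-stable. If $\nu$ is the student-proposing outcome for $P^\lambda$, or $\mu$ is the school-proposing outcome for $P^\kappa$, then
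\[
b(\nu)-b(\mu)\;\geq\;|\mu|-|\nu|\;\geq\;0 .
\]
\textup{(ii)} Let $m>k>\ell\geq1$. Suppose that the choice rule of some school violates substitutability or size monotonicity on the subsets of a set of at most $n-k$ students. Then there are preferences, and responsive priorities for the other schools, at which $GS^\ell$ has one blocking student and $GS^k$ has at least two.
\end{theorem}

Part (i) says that each additional student placed by the reform lowers the number of blocking students by at least one. Part (ii) is a maximal domain result of the kind that \citet{hatfield2005} prove for stability and strategy-proofness.

\section{Conclusions}\label{sec:conclusion}

Whether a reform between constrained band mechanisms is certain not to add blocking students can be read off from the two sets of rules, without data on preferences. Few reforms give this guarantee. Longer lists give it under the Gale-Shapley and Boston mechanisms. Abolishing the advantage of early choices under a ranking constraint gives it for the Boston and First-Preference-First mechanisms only if students had at most two choices. A reform that fails the test may still help at most problems, and whether it does is an empirical matter.

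We have not treated strategic reporting, or mechanisms that trade ranks against scores, such as the Taiwan mechanism \citep{dur2022}. Among band mechanisms, one case is left open. If the new mechanism has no ranking constraint and is neither parallel nor First-Preference-First, we prove only that our conditions are sufficient.

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(2003)]{abdul2003}
Abdulkadiro\u{g}lu, A. and S\"onmez, T. (2003). School choice: A mechanism design approach. \emph{American Economic Review}, 93:729--747.

\bibitem[Alkan and Gale(2003)]{alkan2003}
Alkan, A. and Gale, D. (2003). Stable schedule matching under revealed preference. \emph{Journal of Economic Theory}, 112:289--306.

\bibitem[Arribillaga et~al.(2026)]{ant2026}
Arribillaga, R.~P., Neme, P., and Torres-Mart\'inez, J.~P. (2026). Instability in constrained school choice. arXiv:2612.22354.

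\bibitem[Ayoade and P\'apai(2023)]{ayoade2023}
Ayoade, N. and P\'apai, S. (2023). School choice with preference rank classes. \emph{Games and Economic Behavior}, 137:317--341.

\bibitem[Balinski and S\"onmez(1999)]{balinski1999}
Balinski, M. and S\"onmez, T. (1999). A tale of two mechanisms: Student placement. \emph{Journal of Economic Theory}, 84:73--94.

\bibitem[Bonkoungou and Nesterov(2023)]{bn2023}
Bonkoungou, S. and Nesterov, A. (2023). Incentives in matching markets: Counting and comparing manipulating agents. \emph{Theoretical Economics}, 18:965--991.

\bibitem[Bonkoungou and Nesterov(2025)]{bn2025}
Bonkoungou, S. and Nesterov, A. (2025). When do reforms meet fairness concerns in school admissions? Numbering follows arXiv:2009.05245, version of April 15, 2024.

\bibitem[Chen and Kesten(2017)]{chen2017}
Chen, Y. and Kesten, O. (2017). Chinese college admissions and school choice reforms: A theoretical analysis. \emph{Journal of Political Economy}, 125:99--139.

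\bibitem[Crawford(1991)]{crawford1991}
Crawford, V.~P. (1991). Comparative statics in matching markets. \emph{Journal of Economic Theory}, 54:389--400.

\bibitem[Do\u{g}an and Ehlers(2021)]{dogan2021}
Do\u{g}an, B. and Ehlers, L. (2021). Minimally unstable Pareto improvements over deferred acceptance. \emph{Theoretical Economics}, 16:1249--1279.

\bibitem[Dur et~al.(2022)]{dur2022}
Dur, U., Pathak, P.~A., Song, F., and S\"onmez, T. (2022). Deduction dilemmas: The Taiwan assignment mechanism. \emph{American Economic Journal: Microeconomics}, 14:164--185.

\bibitem[Echenique and Yenmez(2015)]{echenique2015}
Echenique, F. and Yenmez, M.~B. (2015). How to control controlled school choice. \emph{American Economic Review}, 105:2679--2694.

\bibitem[Gale and Shapley(1962)]{gale1962}
Gale, D. and Shapley, L.~S. (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69:9--15.

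\bibitem[Gale and Sotomayor(1985)]{gs1985}
Gale, D. and Sotomayor, M. (1985). Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics}, 11:223--232.

\bibitem[Haeringer and Klijn(2009)]{haeringer2009}
Haeringer, G. and Klijn, F. (2009). Constrained school choice. \emph{Journal of Economic Theory}, 144:1921--1947.

\bibitem[Hatfield and Milgrom(2005)]{hatfield2005}
Hatfield, J.~W. and Milgrom, P.~R. (2005). Matching with contracts. \emph{American Economic Review}, 95:913--935.

\bibitem[McVitie and Wilson(1970)]{mcvitie1970}
McVitie, D.~G. and Wilson, L.~B. (1970). Stable marriage assignment for unequal sets. \emph{BIT}, 10:295--309.

\bibitem[Pathak and S\"onmez(2013)]{pathak2013}
Pathak, P.~A. and S\"onmez, T. (2013). School admissions reform in Chicago and England: Comparing mechanisms by their vulnerability to manipulation. \emph{American Economic Review}, 103:80--106.

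\bibitem[Roth and Sotomayor(1990)]{roth1990}
Roth, A.~E. and Sotomayor, M. (1990). \emph{Two-Sided Matching}. Cambridge University Press.

\end{thebibliography}

\section*{Appendix: Proofs}

Appendix A shows that (A)--(C) are sufficient, and Appendix B that they are necessary. Appendix C assembles the results of Section~\ref{sec:comparison}. Appendix D proves Theorem~\ref{thm:choice}. The \emph{rank} of an application of $i$ to $s$ is $r_i(s)$.

\subsection*{Appendix A: Sufficiency}

\begin{lemma}\label{lem:apply}
Fix a problem and two band mechanisms $\psi$ and $\psi'$ whose constraints are at least $k$. Suppose that whenever $r_i(s)<k$ and $j$ is ahead of $i$ at $s$ under $\psi$, we have $r_j(s)\leq k$ and $j$ is ahead of $i$ at $s$ under $\psi'$. Then each application of rank at most $k$ made under $\psi$ is made under $\psi'$.
\end{lemma}

\begin{proof}
We use induction on the steps of $\psi$. Applications of rank $1$ are made under both mechanisms. Suppose that under $\psi$ student $i$ makes an application of rank $r\in[2,k]$. At the preceding step she was rejected by the school $s$ with $r_i(s)=r-1$. By then $q_s$ students ahead of her had applied to $s$. Their applications and hers have rank at most $k$, so they are made under $\psi'$ by the induction hypothesis. These students are also ahead of her under $\psi'$. Hence $s$ rejects her under $\psi'$, and she makes her application of rank $r$.
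\end{proof}

\begin{lemma}\label{lem:suff}
Suppose that \textup{(A)--(C)} hold, with any $k'\leq m$. Let $\mu$ and $\mu'$ be the outcomes of $\varphi$ and $\varphi'$ at some problem. Each school admits at least as many students, and at least as many non-blocking students, at $\mu'$ as at $\mu$. Each student who is unmatched and non-blocking at $\mu$ is so at $\mu'$. Consequently $b(\mu')\leq b(\mu)$.
\end{lemma}

\begin{proof}
For each school $s$, let $[p_s,g_s]$ be the band of $\varphi'$ that contains rank $k$. Call an applicant to $s$ \emph{early} if her rank for $s$ is below $p_s$, and \emph{central} if it lies in $[p_s,g_s]$. Under $\varphi$ every applicant is early or central.

By (A), the sets $K_s$ and $K'_s$ agree on $[1,k-2]$. If $p_s=k>1$, then $k-1$ belongs to $K'_s$ and hence to $K_s$. So the two sets agree on $[1,p_s-1]$. Both mechanisms therefore order the early applicants in the same way and put them ahead of all others.

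\emph{Step 1: every application made under $\varphi$ is made under $\varphi'$.}
Let $r_i(s)<k$, and let $j$ be ahead of $i$ at $s$ under $\varphi$. Then $r_j(s)\leq k$. If the two ranks lie in one band of $\varphi$, they lie in one band of $\varphi'$, since $\varphi'$ adds no cut below $k$. Otherwise there is $c\in K_s$ with $r_j(s)\leq c<r_i(s)$. Then $c\leq k-2$, so $c\in K'_s$. In both cases $j$ is ahead of $i$ under $\varphi'$, and Lemma~\ref{lem:apply} applies.

\emph{Step 2: if every merged band begins at $k$, the two mechanisms have the same applications of rank at most $k$.}
Under this assumption $K_s$ and $K'_s$ agree on $[1,k-1]$, since removing the cut $k-1$ would create a merged band that begins below $k$. For the same reason, no band of $\varphi'$ contains both $k-1$ and $k+1$. Thus, if $r_i(s)<k$ and $j$ is ahead of $i$ at $s$ under $\varphi'$, then $r_j(s)\leq k$ and $j$ is ahead of $i$ under $\varphi$. Apply Lemma~\ref{lem:apply} with $\psi=\varphi'$ and combine it with Step~1.

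\emph{Step 3: each school has the same early applicants under both mechanisms.}
By (C) there are three cases. If $k\leq2$, early applications have rank $1$. If $f'_u\geq k$ for all $u$, there are no early applications. If every merged band begins at $k$, use Step~2.

School $s$ therefore admits the same early applicants at $\mu$ and $\mu'$, and has the same number $y_s\geq0$ of seats left for the others. Let $L_s$ and $L'_s$ be the sets of central applicants that it admits at $\mu$ and $\mu'$. The set $L'_s$ consists of the $y_s$ central applicants under $\varphi'$ with the highest priority, or of all of them if there are fewer. By Step~1 these applicants include $L_s$. Hence $|L'_s|\geq|L_s|$, and $s$ admits at least as many students at $\mu'$ as at $\mu$.

\emph{Step 4: a school that is closed to $i$ at $\mu$ is closed to $i$ at $\mu'$.}
If $s$ is closed to $i$ at $\mu$, then $L_s$ consists of $y_s$ students with higher priority than $i$. The same is then true of $L'_s$. The early students at $s$ are unchanged, so $s$ is closed to $i$ at $\mu'$.

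It follows that a non-blocking student at $\mu$ who keeps her assignment is non-blocking at $\mu'$. Moreover, if $i$ is unmatched and non-blocking at $\mu$, then all her acceptable schools are closed to her at $\mu$, and so at $\mu'$. She is thus unmatched and non-blocking at $\mu'$.

\emph{Step 5: for each $s$, either no member of $L'_s$ blocks $\mu'$, or $L'_s=L_s$.}
Suppose first that $f'_u\geq g_s-1$ for all $u\neq s$. Let $i\in L'_s$, and let $u$ be a school that she prefers to $s$. Then $r_i(u)\leq g_s-1\leq f'_u$, so under $\varphi'$ she applied to $u$ in its first band and was rejected. School $u$ is therefore filled with students ahead of her. As she is in the first band, they all have higher priority. So $u$ is closed to her, and she does not block.

Suppose instead that $f'_u<g_s-1$ for some $u\neq s$. By (B), the band $[p_s,g_s]$ is not merged. Thus $g_s=k$, and $[p_s,k]$ is also a band of $\varphi$. We have $1\leq f'_u<k-1$, so by (C) every merged band begins at $k$. By Step~2, school $s$ has the same central applicants under both mechanisms. Both fill the $y_s$ seats by priority, so $L'_s=L_s$.

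We can now count the non-blocking students at school $s$. By Step~4, the non-blocking early students at $\mu$ remain non-blocking at $\mu'$. The set $L'_s$ contains at least as many non-blocking students as $L_s$. In the first case of Step~5 this holds because $|L'_s|\geq|L_s|$, and in the second it holds by Step~4. Summing over schools and adding the unmatched non-blocking students gives $n-b(\mu')\geq n-b(\mu)$.
\end{proof}

\subsection*{Appendix B: Necessity}

Each problem below has one or two \emph{active} schools. Every other school is a \emph{filler school}. It has one seat and its own \emph{filler}, a student who finds only that school acceptable. Fillers have higher priority than all other students. Under any band mechanism, each filler gets her school, which is then closed to every non-filler. Active schools have one seat unless we say otherwise, and students whom we do not mention find no school acceptable.

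We describe a list by the ranks of its active schools. For example, $s^{[a]}\,t^{[c]}$ is a list of exactly $c$ acceptable schools with $s$ at rank $a$, $t$ at rank $c$, and distinct filler schools at the other ranks. With two active schools, a list that names both may have length up to $m$, and a list that names one may have length up to $m-1$. All lists below respect these bounds. We often use the fact that an applicant with higher priority and a weakly better rank is ahead under every band mechanism.

\begin{lemma}\label{lem:newcut}
Suppose that $k'<k$, or that some school $s$ has a cut $d\in K'_s\setminus K_s$ with $d<k$. Then there is a problem with common priorities at which $\varphi$ is stable and $\varphi'$ is not.
\end{lemma}

\begin{proof}
We use one active school $s$ and at most $m+1$ students. If $k'<k$, give student $i$ the list $s^{[k]}$. Under $\varphi$ she gets $s$. Under $\varphi'$ the school stays empty, and she blocks.

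Now let $k\leq k'$, and take $s$ and $d$ as in the statement. Let $i\succ j$, and give $i$ the list $s^{[d+1]}$ and $j$ the list $s^{[d]}$. Under $\varphi$ both apply to $s$ in the same band, so $i$ gets it and nobody blocks. Under $\varphi'$ student $j$ gets it, and $i$ blocks.
\end{proof}

\begin{lemma}\label{lem:B}
If \textup{(B)} fails, there is a problem with common priorities at which $\varphi'$ has more blocking students than $\varphi$.
\end{lemma}

\begin{proof}
Let $[p,g]$ be a merged band at $s$, with $d\in K_s$ and $p\leq d<g$. Let $u\neq s$ satisfy $f'_u\leq g-2$. The active schools are $s$ and $u$, the priority order is $i\succ j\succ h$, and the lists are
\[
i:\ u^{[g-1]}\,s^{[g]},\qquad j:\ s^{[d]}\,u^{[g]},\qquad h:\ u^{[1]}.
\]
Under $\varphi$, student $j$ gets $s$, because the rank of $i$ lies beyond the cut $d$. School $u$ goes to $h$ or to $i$, and in either case $h$ does not block. So only $i$ can block.

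Under $\varphi'$, student $h$ gets $u$, because the ranks $g-1$ and $g$ lie beyond its first band. Student $i$ then applies to $s$ in the same band as $j$ and gets it. Both $i$ and $j$ prefer $u$ to their assignments and have higher priority than $h$, so both block.
\end{proof}

\begin{lemma}\label{lem:AC}
Let $k\leq k'<m$ and $n\geq m+2$. Suppose that $\varphi'$ adds no cut below $k$ and that \textup{(B)} holds. If \textup{(A)} or \textup{(C)} fails, there is a problem with common priorities at which $\varphi'$ has more blocking students than $\varphi$.
\end{lemma}

\begin{proof}
In each case the active schools are $s$ and $t$. We show that $\varphi$ has one blocking student and $\varphi'$ has two.

\emph{Case 1: \textup{(A)} fails.}\footnote{This case adapts Example~4 of \citet{bn2025}.}
Then some school $s$ has a cut $d\in K_s\setminus K'_s$ with $d\leq k-2$. Take any $t\neq s$, the order $i\succ j\succ h$, and the lists
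\[
i:\ s^{[d+1]}\,t^{[d+2]},\qquad j:\ s^{[d]}\,t^{[m]},\qquad h:\ s^{[m-1]}\,t^{[m]}.
\]
Note that $m-1\geq d+1$, and that neither mechanism allows applications of rank $m$. Under $\varphi$, student $j$ gets $s$ and $i$ gets $t$. Both schools are closed to $h$, so only $i$ blocks. Under $\varphi'$, student $i$ gets $s$ and $t$ stays empty. Students $j$ and $h$ are unmatched and block.

In the remaining cases (A) holds and (C) fails. Thus $k\geq3$, some school has a first cut below $k$ under $\varphi'$, and some school $s$ has a merged band $[p,g]$ with $p<k\leq g$. Let $d\in K_s$ satisfy $p\leq d<g$.

\emph{Case 2: $p\geq2$.}
Give $s$ two seats. Take any $t\neq s$, the order $i\succ j\succ j'\succ h$, and the lists
\[
i:\ s^{[d+1]},\qquad j:\ s^{[p]}\,t^{[p+1]},\qquad j':\ t^{[p+1]}\,s^{[p+2]},\qquad h:\ s^{[1]}.
\]
Under $\varphi$, neither $i$ nor $j'$ can be ahead of $j$ at $s$, so $j$ is admitted there. Then $j'$ is the only applicant to $t$, and she gets it since $p+1\leq k$. The second seat of $s$ goes to $h$, because the rank of $i$ lies beyond the cut $d$. Only $i$ blocks.

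Under $\varphi'$, student $h$ is in an earlier band at $s$ than the other three and gets a seat. Student $i$ is in the same band as $j$ and is ahead of both $j$ and $j'$, so she gets the other seat. Then $j$ takes $t$, and $j'$ is unmatched. Both $j$ and $j'$ prefer $s$ and have higher priority than $h$, so both block.

\emph{Case 3: $p=1$.}
Here $f'_s=g\geq k$, so a school $t$ with $f'_t<k$ differs from $s$. By (B), $f'_t\geq g-1$. Hence $g=k$ and $f'_t=k-1$, and (A) gives $d=k-1$. Take the order $i\succ h\succ h'\succ j$ and the lists
\[
i:\ s^{[k]},\qquad h,h':\ t^{[k]},\qquad j:\ s^{[1]}\,t^{[k-1]}.
\]
The last list is well defined because $k\geq3$. Under $\varphi$, student $j$ gets $s$ and $h$ gets $t$, and only $i$ blocks. Under $\varphi'$, student $i$ displaces $j$ from $s$. Then $j$ applies to $t$ in its first band and gets it. Students $h$ and $h'$ are unmatched and block.
\end{proof}

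\subsection*{Appendix C: Proofs of Theorem \ref{thm:main}, Proposition \ref{prop:full} and the corollaries}

\begin{proof}[Proof of Proposition~\ref{prop:full}(i)]
Under (A)--(C), Lemma~\ref{lem:suff} shows that $\varphi'$ never has more blocking students than $\varphi$. The same is true if $\varphi'=GS^m$, since that mechanism is stable \citep{gale1962}. In both cases $k\leq k'$, and $\varphi'$ adds no cut below $k$. As the mechanisms are distinct, either $k<k'$, or $k=k'$ and $\varphi$ has a cut below $k'$ that $\varphi'$ lacks. Lemma~\ref{lem:newcut}, with the roles of the mechanisms exchanged, gives a problem at which $\varphi'$ is stable and $\varphi$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have just shown that (iii) implies (i), and (i) clearly implies (ii). Assume (ii). By Lemma~\ref{lem:newcut}, $k\leq k'$ and $\varphi'$ adds no cut below $k$. By Lemma~\ref{lem:B}, condition (B) holds. By Lemma~\ref{lem:AC}, so do (A) and (C). The last assertions of the theorem are in Lemma~\ref{lem:suff}.
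\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}(ii)]
Lemmas~\ref{lem:newcut} and~\ref{lem:B} do not assume $k'<m$. So $\varphi'$ adds no cut below $k$, and (B) holds. If no band is merged, then no cut is removed, and (A) and (C) hold. Let therefore $[p,g]$ be a merged band at some school.

Suppose that $\varphi'=FPF^m_F$, where $F\neq\emptyset$. A merged band has at least two ranks, so it belongs to a school outside $F$, and $g=m$. Applying (B) to a school in $F$ gives $m=2$. Then $k\leq2$, and (A) and (C) hold.

Suppose that $\varphi'$ is parallel, with first cut $f<m$. By (B), $f\geq g-1\geq p$. Hence every merged band is the first band $[1,f]$. If (A) holds, this band contains $k$, so $f\geq k$ and (C) holds. It remains to prove (A).

If (A) fails, some school $s$ has a cut $d\in K_s\setminus K'_s$ with $d\leq k-2$. This cut lies in a merged band, so $d<f$. Take $t\neq s$ and, in the notation of Appendix~B, the lists
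\[
i:\ s^{[d+1]}\,t^{[d+2]},\qquad j:\ s^{[d]}\,t^{[d+1]},\qquad h,h':\ s^{[m-1]}\,t^{[m]}.
\]
Let $i\succ_s j\succ_s h\succ_s h'$ and $i\succ_t h\succ_t h'\succ_t j$. Under $\varphi$, student $j$ gets $s$ and $i$ gets $t$. Both schools are closed to $h$ and $h'$, so only $i$ blocks. Under $\varphi'$, student $i$ gets $s$. Student $j$ gets $t$, because $d+1\leq f<m$. Then $h$ and $h'$ block, so $\varphi'$ is not more fair by counting than $\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parallel}]
Proposition~\ref{prop:full} settles the case $K'=\{m\}$. In all other cases the comparison holds if and only if (A)--(C) do.

Assume (A)--(C). If no band is merged, then $K=K'\cap[1,k]$, which is (i). If $[p,g]$ is merged, then (B) gives $\min K'\geq g-1\geq p$. So it is the first band of $\varphi'$, and $\min K<\min K'$. It contains $k$, so $K'$ has no cut below $k$, and (A) gives $K\subseteq\{k-1,k\}$. This is (ii).

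Conversely, under (i) no band is merged and (A) holds. Under (ii) we have $k\leq\min K'$ and $K\subseteq\{k-1,k\}$, which gives (A) and (C). Only the first band is merged, which gives (B).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reforms}]
(i) Conditions (B) and (C) hold because $f'_u=h\geq\ell$ for all $u$. Condition (A) holds if and only if $[1,\ell-2]$ is empty.

(ii) Condition (A) holds. If $F=S$, no band is merged. Otherwise the band $[1,h]$ of each school outside $F$ is merged. Since $f'_u=1$ for $u\in F$, condition (B) holds if and only if $h=2$. In that case $\ell=1$, so (C) holds too.

(iii) Condition (A) forces $f'_u=1$ for all $u$. A merged band would contain rank $\ell\geq3$ and violate (B). So every school keeps the cuts $1,\dots,\ell$, and the constraint must exceed $\ell$ for the mechanisms to differ. Conversely, such a mechanism satisfies (A) and has no merged band.

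(iv) Apply Corollary~\ref{cor:parallel} with $\min K'=e<m$. For $K=\{\ell\}$, its case (i) means $\ell=e$ and its case (ii) means $\ell<e$. For the cuts $K$ of $Ch^{(e')}$ with $e'\neq e$, case (i) is impossible because $m\in K$. Case (ii) would require $K=\{m-1,m\}$ and $e=m$.
\end{proof}

\subsection*{Appendix D: Proof of Theorem \ref{thm:choice}}

Write $\mu_s=\mu^{-1}(s)$ and $\nu_s=\nu^{-1}(s)$.

\begin{lemma}\label{lem:pool}
Under the assumptions of Theorem~\ref{thm:choice}(i), each school $s$ has a set $X_s\supseteq\nu_s$ with $C_s(X_s)=\mu_s$.
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is the student-proposing outcome for $P^\lambda$. Let $X_s$ be the set of students $i$ who list $s$ in $P^\kappa$ and like it at least as much as $\mu(i)$. It contains $\mu_s$. If $i\in C_s(X_s)\setminus\mu_s$, then $i\in C_s(\mu_s\cup\{i\})$ by substitutability, which contradicts $\kappa$-stability. So $C_s(X_s)\subseteq\mu_s$, and consistency gives $C_s(X_s)=\mu_s$.

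We show by induction that in the algorithm for $\nu$ only members of $X_s$ apply to $s$. This gives $\nu_s\subseteq X_s$. The claim is clear at the first step. Suppose that $s$ rejects $i$ from a set of applicants contained in $X_s$. By substitutability $i\notin C_s(X_s)=\mu_s$, so she strictly prefers $s$ to $\mu(i)$. If she next applies to $t$, then she lists $t$ in $P^\kappa$ and likes it at least as much as $\mu(i)$. Hence $i\in X_t$.

Suppose now that $\mu$ is the school-proposing outcome for $P^\kappa$. In this algorithm, $X_s$ starts as $I$. At each step, school $s$ makes offers to $C_s(X_s)$. Each student rejects all offers except the best one from a school she lists, and is deleted from $X_s$ when she rejects $s$. When rejections stop, $\mu_s=C_s(X_s)$.

It suffices to show that no student $i$ rejects $\nu(i)$. Consider the first step at which some $i$ does. She lists $\nu(i)$ in $P^\kappa$, so she has an offer from a school $t$ that she prefers. She then lists $t$ in $P^\lambda$. At the start of this step $\nu_t\subseteq X_t$ and $i\in C_t(X_t)$. By substitutability $i\in C_t(\nu_t\cup\{i\})$, which contradicts $\lambda$-stability.
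\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
\emph{Part (i).} Take the sets $X_s$ of Lemma~\ref{lem:pool}. Size monotonicity gives $|\mu_s|=|C_s(X_s)|\geq|C_s(\nu_s)|=|\nu_s|$ for each $s$, so $|\mu|\geq|\nu|$.

Let $Z(\nu)$ and $Z(\mu)$ be the sets of unmatched non-blocking students. Let $i\in Z(\nu)$, and let $s$ be acceptable to her. Then $i\notin C_s(\nu_s\cup\{i\})$, so $i\notin C_s(X_s\cup\{i\})$ by substitutability. Consistency gives $C_s(X_s\cup\{i\})=C_s(X_s)=\mu_s$, and then $C_s(\mu_s\cup\{i\})=\mu_s$. So $i$ is neither assigned to $s$ at $\mu$ nor able to block with it. Thus $Z(\nu)\subseteq Z(\mu)$.

A matched student lists every school that she prefers to her own. If she blocked $\nu$ or $\mu$, she could do so with $N=\{i\}$, and hence also under the truncated preferences. So matched students do not block. Therefore $b(\nu)=n-|\nu|-|Z(\nu)|$, and likewise for $\mu$. Subtracting gives
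\[
b(\nu)-b(\mu)=|\mu|-|\nu|+|Z(\mu)\setminus Z(\nu)|.
\]

\emph{Part (ii).} Let $s$ be the school, $C=C_s$, and $J$ the set of students in the statement. Choose another school $t$ with one seat and $k-1$ filler schools, which is possible since $m\geq k+1$. Take their fillers and one more student $x$ from outside $J$. Any further schools are unacceptable to everyone. We use the conventions of Appendix~B.

Suppose that substitutability fails on $J$. Adding students one at a time, we find $A\subseteq J$, $i\in J\setminus A$ and $j\in A$ such that $j\notin C(A)$ and $j\in C(A\cup\{i\})$. Consistency implies $i\in C(A\cup\{i\})$. Let the members of $A$ find only $s$ acceptable. Give $i$ the list $t^{[1]}\,s^{[k+1]}$ and $x$ the list $t^{[\ell+1]}$, and let $x\succ_t i$. Under both mechanisms, $s$ admits $C(A)$.

Under $GS^\ell$, student $i$ gets $t$ and $x$ blocks. The students who prefer $s$ to their assignments are those in $A\setminus C(A)$, and by consistency none of them blocks. Under $GS^k$, student $x$ gets $t$ and $i$ is unmatched. The set $N=C(A\cup\{i\})\setminus C(A)$ contains $i$ and $j$, and its members are unmatched and find $s$ acceptable. By consistency, $C(C(A)\cup N)=C(A\cup\{i\})\supseteq N$. So $i$ and $j$ both block.

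Suppose finally that $C$ is substitutable on $J$ but not size monotone. Then there are $A\subseteq J$ and $i\in J\setminus A$ with $|C(A\cup\{i\})|<|C(A)|$. Put $B=C(A)$. Consistency gives $i\in C(A\cup\{i\})$. Substitutability gives $C(A\cup\{i\})\subseteq B\cup\{i\}$, and hence $C(B\cup\{i\})=C(A\cup\{i\})$. This set contains $i$ and is smaller than $B$, so it omits two students $j,j'\in B$.

Give $j$ and $j'$ the list $s^{[1]}\,t^{[k+1]}$, the other members of $B$ the list $s^{[1]}$, and $i$ the list $s^{[\ell+1]}$. Under $GS^\ell$, all members of $B$ get their first choice, and only $i$ blocks. Under $GS^k$, student $i$ reaches $s$, which rejects $j$ and $j'$. They end up unmatched while $t$ is empty, so both block.
\end{proof}

\end{document}
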